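\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\HT}{\mathcal H}
\newcommand{\Hp}{\mathcal H^{p}_{FIO}(\mathbb R^{n})}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\veps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\hchi}{\hat\chi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Invariance of the Hardy spaces for FIOs]{A short proof of the
invariance of the Hardy spaces for Fourier integral operators}
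\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35. Secondary 42B30, 35S30}

\begin{abstract}
We give a short proof of the theorem of Hassell, Portal and Rozendaal that
Fourier integral operators of order zero act boundedly on $\Hp$ for
$1\leq p\leq\infty$. It consists of an isotropic nonstationary phase estimate,
a Taylor expansion of the phase, and Schur's test. Arbitrary phase functions
are treated directly, so that symbols of type $(\frac12,\frac12,1)$ are allowed
for general operators as well as for those in normal form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Fourier integral operators of order zero lose up to $(n-1)|\frac1p-\frac12|$
derivatives on $L^p(\Rn)$ \cite{SSS}. Smith \cite{Smith} found a substitute for
the Hardy space on which they lose none, and Hassell, Portal and Rozendaal
\cite{HPR} extended it to a scale $\Hp$, $1\leq p\leq\infty$. A distribution
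lies in $\Hp$ when its wave packet transform lies in a tent space over the
cosphere bundle. The invariance of these spaces is thus a statement about the
matrix of an operator between wave packets.

The proof in \cite{HPR} has three stages. A general operator is first factored
into operators in normal form, using H\"ormander's theorem on equivalence of
phase functions. The matrix of a normal operator is then shown to decay away
from the canonical relation in an anisotropic distance. This takes six
differential operators, a lemma on how they interact, and six cases. Finally,
the decay is turned into tent space bounds through $L^2$ off-diagonal estimates
and atoms, with a separate theory for residual terms. In this article we remove
the first stage and shorten the other two.

\subsection{Main results}

The terms in the following statement are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
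Let $T$ be of order $0$ and type $(\frac12,\frac12,1)$. Suppose that, in the
sense of Definition~\ref{def:FIO}, $T$ is either
\begin{enumerate}
\item a global normal oscillatory integral operator, or
\item a compactly supported Fourier integral operator associated with a local
canonical graph.
\end{enumerate}
Then $T$ is bounded on $\Hp$ for every $p\in[1,\infty]$.
\end{theorem}

This contains \cite[Theorem 6.10]{HPR}. There, part (2) requires type
$(\rho,1-\rho,1)$ with $\rho>\frac12$, because of the reduction to normal form
(see \cite[Remark 2.15]{HPR}). For completeness we also derive the Sobolev
embeddings of \cite[Theorem 7.4]{HPR}, in Theorem~\ref{thm:Sobolev}. They play
no part in the proof of Theorem~\ref{thm:main}.

\subsection{The method}

No anisotropic integration by parts is needed. A matrix entry of $T$ at
frequency $\Lambda$ is an integral $\int e^{i\Pi}b$ with a homogeneous phase
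$\Pi$. Measure positions in units of $\Lambda^{-1/2}$ and frequencies in units
of $\Lambda^{1/2}$. Then $\Pi$ has bounded second derivatives, and only points
where $\nabla\Pi$ and $\Pi$ itself are bounded contribute. By the inverse
function theorem, the bound on $\nabla\Pi$ confines the entry to within
$\Lambda^{-1/2}$ of the canonical relation. By Taylor's formula, the bound on
$\Pi$ improves this to $\Lambda^{-1}$ in the one exceptional direction. The
form of the phase function is irrelevant to both steps.

On the tent space side, a kernel with this decay is dominated by a sum of
positive kernels for which the output on a Carleson box depends only on the
input on one other box. Such kernels are bounded on $T^\infty$ by Schur's test.

\subsection{Previous literature}

The closest work is \cite{HPR}. We keep its definitions and its plan of proving
kernel bounds and then tent space bounds, but assume none of its results. Such
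kernel bounds go back to \cite{Smith}; see also \cite{CD,GT}. The Euler vector
field appears in one of the six operators of \cite{HPR}, and the Lipschitz
argument in Section~\ref{sec:metric} is from there too. Phases with bounded
second derivatives are the setting of Asada and Fujiwara \cite{AF}. In that
setting Cordero, Nicola and Rodino \cite{CNR} estimated Gabor matrices by
comparing the gradient of the phase with the distance to the canonical graph.
Section~\ref{sec:FIO} is a homogeneous version of this idea, based on the
nondegeneracy condition of \cite[Section 4.1]{Hor}. Section~\ref{sec:offsing}
is in the spirit of the almost diagonal operators of \cite{FJ}, and
Section~\ref{sec:Sobolev} uses the exceptional sets of \cite{SSS,Smith}.

The theory has since been extended to manifolds \cite{LRSY} and to $p<1$
\cite{LRS}. Both \cite{LRSY} and the recent survey \cite{Portal} refer to
\cite{HPR} for the invariance on $\Rn$, and we know of no other proof of the
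full statement.

Beyond calculus, our proof of Theorem~\ref{thm:main} quotes only the ball--box
theorem, Hadamard's global inverse function theorem, and duality and
interpolation of tent spaces.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:offsing}
shows that off-singularity bounds imply boundedness on tent spaces,
Section~\ref{sec:FIO} establishes these bounds, and Section~\ref{sec:Hardy}
completes the proof of Theorem~\ref{thm:main}. The Sobolev embeddings are in
Section~\ref{sec:Sobolev}.

\subsection{Notation}

We fix $n\geq2$ and write $\lb\xi\rb=(1+|\xi|^2)^{1/2}$ and
$\hat\xi=\xi/|\xi|$. Subscripts on phase functions denote gradients. The
pairing $\lb f,g\rb$ of $\Sw'=\Sw'(\Rn)$ with $\Sw=\Sw(\Rn)$ is conjugate
linear in $g$. The symbols $\lesssim$ and $\eqsim$ denote one- and two-sided
inequalities up to constants.

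\section{Tent spaces, wave packets and Fourier integral operators}
\label{sec:prelim}

In this section we fix the setting and state the background results.

\subsection{The cosphere bundle}\label{sec:metric}

Let $X=\Rn\times S^{n-1}$, with points $u=(x,\w)$ and $v=(y,\nu)$. A curve in
$X$ is \emph{horizontal} if the contact form $\w\cdot dx$ vanishes along it.
Let $d(u,v)$ be the infimum of the lengths of horizontal curves from $u$ to
$v$. Then
\begin{equation}\label{eq:metric}
d(u,v)^2\eqsim|x-y|^2+|\w-\nu|^2+|\nu\cdot(x-y)|.
\end{equation}
At small distances this is the ball--box theorem (\cite{NSW},
\cite[Chapter 2]{Mont}), with uniform constants because Euclidean motions act
transitively on $X$. At large distances it follows from
$|x-y|\leq d(u,v)\leq|x-y|+2\pi$, which is seen by turning $\w$ perpendicular
to $x-y$, translating, and turning again. By \eqref{eq:metric}, the ball
$B_t(u)$ has measure $\eqsim\min(t^{2n},t^n)$. In particular
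$|B_{At}|\lesssim A^{2n}|B_t|$ for $A\geq1$.

A homogeneous canonical transformation $\chi$ between open conic subsets of
$T^*\Rn\setminus0$ preserves $\xi\cdot dx$. So the map $\hchi$ that it induces
on $X$ preserves horizontal curves. If $\hchi$ is a diffeomorphism of $X$, and
$\hchi$ and $\hchi^{-1}$ have bounded differentials, then $\hchi$ is therefore
bi-Lipschitz for $d$. In general $\hchi$ is bi-Lipschitz near each point of its
domain, since short curves starting near that point stay near it.

\subsection{Tent spaces}

Let $X_+=X\times(0,\infty)$, with points $P=(u,\sigma)$ and $Q=(v,\tau)$ and
measure $\mathrm dP=\mathrm dx\ud\w\ud\sigma/\sigma$. The \emph{box} over a
ball $B$ of radius $t$ is $\widehat B=B\times(0,t^2]$. The tent space $T^p$ is
defined, for $1\leq p<\infty$ and $p=\infty$ respectively, by
\begin{align*}
\|F\|_{T^p}^p&=\int_X\Big(\int_0^\infty\frac1{|B_{\sqrt\tau}(u)|}
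\int_{B_{\sqrt\tau}(u)}|F(v,\tau)|^2\ud v\frac{\mathrm d\tau}\tau
\Big)^{p/2}\ud u,\\
\|F\|_{T^\infty}^2&=\sup_B\frac1{|B|}\int_{\widehat B}|F|^2 .
\end{align*}
By doubling, tents in place of boxes give an equivalent norm. We use the
following facts, valid over doubling metric measure spaces \cite{CMS,Amenta}.
One has $T^2=L^2(X_+)$, and the space $L^\infty_c$ of bounded, compactly
supported functions is dense in $T^p$ for $p<\infty$. The $T^p$,
$1\leq p\leq\infty$, form a complex interpolation scale, and
$(T^p)^*=T^{p'}$ for $p<\infty$. By truncation, duality gives
\begin{equation}\label{eq:dual}
\|F\|_{T^p}\eqsim\sup\Big\{\int_{X_+}|FF'| :
F'\in L^\infty_c,\ \|F'\|_{T^{p'}}\leq1\Big\}
\end{equation}
for all measurable $F$ and all $p\in[1,\infty]$.

\subsection{The wave packet transform}\label{sec:packets}

Fix real radial $\kappa,\Psi\in C_c^\infty(\Rn)$ that vanish for
$|\zeta|\geq2$. We require that $\kappa=1$ and $\Psi=0$ for
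$|\zeta|\leq\frac12$, and that
$\int_0^\infty\Psi(t\zeta)^2\frac{\mathrm dt}t=1$ for $\zeta\neq0$. Let
$r(\zeta)=(\int_1^\infty\Psi(t\zeta)^2\frac{\mathrm dt}t)^{1/2}$ and $r(0)=1$.
Then $r\in C_c^\infty(\Rn)$.\footnote{The radial profile $h$ of $r^2$ is smooth
and nonincreasing. The Landau--Kolmogorov inequality on half-lines gives
$|h^{(k)}|\lesssim h^{1-\delta}$ for each $k$ and $\delta\in(0,1)$, so
$\sqrt h$ is smooth.} Set
\[
\psi_{\w,\sigma}(\zeta)=
\begin{cases}
c_\sigma\Psi(\sigma\zeta)\,\kappa\big((\hat\zeta-\w)/\sqrt\sigma\big),
&0<\sigma<1,\\
|S^{n-1}|^{-1/2}\ind_{[1,e]}(\sigma)\,r(\zeta),&\sigma\geq1,
\end{cases}
\]
where $c_\sigma^{-2}=\int_{S^{n-1}}\kappa((\nu-\w)/\sqrt\sigma)^2\ud\nu
\eqsim\sigma^{(n-1)/2}$. Thus
$\iint\psi_{\w,\sigma}(\zeta)^2\ud\w\frac{\mathrm d\sigma}\sigma=1$. On
$\supp\psi_{\w,\sigma}$, which has measure $\lesssim\sigma^{-(n+1)/2}$, one has
\begin{equation}\label{eq:packet}
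\lb\zeta\rb\eqsim\sigma^{-1},\qquad|\hat\zeta-\w|\leq2\sqrt\sigma,\qquad
|\partial^\alpha(\zeta\cdot\nabla)^k\psi_{\w,\sigma}|
\lesssim\sigma^{-\frac{n-1}4+\frac{|\alpha|}2},
\end{equation}
because $\zeta\cdot\nabla$ annihilates functions of $\hat\zeta$. For
$P=(x,\w,\sigma)$ and $f\in\Sw'$ put
\[
e_P(z)=(2\pi)^{-n}\int e^{i(z-x)\cdot\zeta}\psi_{\w,\sigma}(\zeta)\ud\zeta,
\qquad Wf(P)=\lb f,e_P\rb=\psi_{\w,\sigma}(D)f(x).
\]

\begin{definition}
The space $\Hp$, $1\leq p\leq\infty$, is the set of $f\in\Sw'$ for which
$\|f\|_{\Hp}:=\|Wf\|_{T^p}$ is finite.
\end{definition}

Write $[P]=1+|x|+\sigma^{-1}$. Call $F$ \emph{rapidly decreasing} if it
vanishes for $\sigma>e$ and $[P]^MF(P)$ is bounded for each $M$. Integration by
parts in $\int e^{ix\cdot\zeta}\psi_{\w,\sigma}\hat g\ud\zeta$ and
\eqref{eq:packet} show that $W$ maps $\Sw$ continuously into these functions.
Each Schwartz seminorm of $e_P$ is at most polynomial in $[P]$, so
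$W^*F=\int F(P)e_P\ud P$ maps them continuously back into $\Sw$. The
normalization of $\psi_{\w,\sigma}$ gives $W^*Wg=g$ for $g\in\Sw$, and hence
\begin{equation}\label{eq:repro}
\lb f,g\rb=\int_{X_+}Wf\,\overline{Wg}\qquad(f\in\Sw',\ g\in\Sw).
\end{equation}
In particular, if $f\in\Sw'$ and $Wf$ is rapidly decreasing, then
$f=W^*Wf\in\Sw$.

\subsection{Fourier integral operators}

Let $S^\mu_{1/2,1/2,1}$ be the class of smooth functions $a(z,w,\theta)$ on
$\Rn\times\Rn\times\R^N$ such that, for all $\alpha$, $\beta$ and $k$,
\begin{equation}\label{eq:symbol}
|\partial_{z,w}^\alpha\partial_\theta^\beta(\theta\cdot\nabla_\theta)^ka|
\lesssim\lb\theta\rb^{\mu+(|\alpha|-|\beta|)/2}.
\end{equation}
It contains the classes $S^\mu_{\rho,1-\rho,1}$, $\frac12\leq\rho\leq1$, of
\cite{HPR}. We consider Schwartz kernels
\begin{equation}\label{eq:osc}
\int_{\R^N}e^{i\phi(z,w,\theta)}a(z,w,\theta)\ud\theta,
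\qquad a\in S^{(n-N)/2}_{1/2,1/2,1}.
\end{equation}
The \emph{cone support} of $a$ is the closed cone in $\{\theta\neq0\}$
generated by $\supp a$. Phase functions are real, smooth and homogeneous of
degree one in $\theta$ on an open conic neighborhood of the cone support.

\begin{definition}\label{def:FIO}
The two classes of operators in Theorem~\ref{thm:main} are as follows.
\begin{enumerate}
\item $Tf(z)=\int e^{i\Phi(z,\theta)}a(z,\theta)\hat f(\theta)\ud\theta$; that
is, the kernel is \eqref{eq:osc} with $N=n$ and $\phi=\Phi-w\cdot\theta$. Each
derivative of $\Phi$ of order at least two is bounded on $\{|\theta|=1\}$, and
$\inf|\det\Phi_{z\theta}|>0$. The map
$\chi:(\Phi_\theta,\theta)\mapsto(z,\Phi_z)$ is a well-defined homogeneous
canonical transformation of $T^*\Rn\setminus0$ onto itself. Either $\Phi$ is
linear in $\theta$, or $|\theta|$ is bounded away from zero on $\supp a$.
\item The kernel of $T$ is compactly supported and, up to an element of
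$\Sw(\R^{2n})$, is a locally finite sum of integrals \eqref{eq:osc}. In each
term the differentials $d\phi_{\theta_1},\dots,d\phi_{\theta_N}$ are
independent on the critical set $C_\phi=\{\phi_\theta=0\}$, and
$(z,\phi_z;w,-\phi_w)$ maps $C_\phi$ locally diffeomorphically onto the graph
of a homogeneous canonical transformation $\chi$.
\end{enumerate}
\end{definition}

\section{Off-singularity bounds}\label{sec:offsing}

In this section we show that a kernel which decays away from the graph of a
bi-Lipschitz map is bounded on tent spaces. We measure the distance to the
graph itself, so the domain of the map plays no role.

A \emph{bi-Lipschitz graph} is a nonempty set $G\subseteq X\times X$ such that
$d(u,u')\eqsim d(v,v')$ for $(u,v),(u',v')\in G$. Put
\[
d_G(u,v)=\inf_{(u',v')\in G}\big(d(u,u')+d(v,v')\big),\qquad
\Delta(P,Q)=\frac\sigma\tau+\frac\tau\sigma
+\frac{d_G(u,v)}{\sqrt{\min(\sigma,\tau)}}.
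\]
By the triangle inequality, for all $u,v,u',v'\in X$,
\begin{equation}\label{eq:coarse}
d(v,v')\lesssim d(u,u')+d_G(u,v)+d_G(u',v').
\end{equation}

\begin{definition}
A measurable function $K$ on $X_+\times X_+$ \emph{satisfies off-singularity
bounds} if there is a bi-Lipschitz graph $G$ such that, for every $L\geq0$,
\begin{equation}\label{eq:OS}
|K(P,Q)|\leq C_L(\sigma\tau)^{-n/2}\Delta(P,Q)^{-L}.
\end{equation}
\end{definition}

If $G=\{(\hchi(v),v):v\in X\}$, then $d_G(u,v)\eqsim d(u,\hchi(v))$, and these
are the bounds of \cite{HPR}.

\begin{proposition}\label{prop:tent}
If $K$ satisfies off-singularity bounds, then
$RF(P)=\int K(P,Q)F(Q)\ud Q$ defines a bounded operator on $T^p$ for every
$p\in[1,\infty]$.
\end{proposition}

\begin{proof}
For $A\geq1$ let $R_A$ have kernel
$(\sigma\tau)^{-n/2}\ind_{\{\Delta\leq A\}}$. Then
$|RF|\lesssim\sum_{k\geq1}2^{-kL}R_{2^k}|F|$, so it suffices to bound $R_A$ on
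$T^p$ by a multiple of $A^{4n}$.

Let $B$ be a ball of radius $t$. If $P\in\widehat B$ and $\Delta(P,Q)\leq A$,
then $\tau\leq At^2$ and $d_G(u,v)\leq At$. By \eqref{eq:coarse}, all such $Q$
lie in the box over a single ball $B'$ of radius $CAt$.

First take $B=B_{\sqrt\sigma}(u)$. On the set $\{Q:\Delta(P,Q)\leq A\}$ one has
$v\in B'$ and $\sigma/A\leq\tau\leq A\sigma$. So this set has measure
$\lesssim A^{2n+1}\sigma^n$, and on it the kernel is at most
$A^{n/2}\sigma^{-n}$. The same holds with $P$ and $Q$ exchanged, and Schur's
test gives $\|R_A\|_{L^2\to L^2}\lesssim A^{3n}$. Hence, for every ball $B$,
\[
\int_{\widehat B}|R_AF|^2\lesssim A^{6n}\int_{\widehat{B'}}|F|^2
\lesssim A^{8n}|B|\,\|F\|_{T^\infty}^2 .
\]
This is the case $p=\infty$. The transpose of $R_A$ has the same form as $R_A$,
so \eqref{eq:dual} gives the case $p=1$. Interpolation gives the rest.
\end{proof}

\begin{remark}\label{rem:sup}
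With $B=B_{\sqrt\sigma}(u)$, the Cauchy--Schwarz inequality gives
$|R_AF(P)|\lesssim A^{3n}\|F\|_{T^\infty}$. So $R$ also maps $T^\infty$ to
$L^\infty(X_+)$. This is used only in Section~\ref{sec:Sobolev}.
\end{remark}

\section{Off-singularity bounds for Fourier integral operators}\label{sec:FIO}

In this section we estimate the matrix of $T$ between wave packets.

\begin{theorem}\label{thm:kernel}
Each operator $T$ as in Definition~\ref{def:FIO} is a finite sum of continuous
operators $T':\Sw\to\Sw'$ for which $K(P,Q)=\lb T'e_Q,e_P\rb$ satisfies
off-singularity bounds. For class (1) a single term suffices, and $G$ is the
graph of $\hchi$.
\end{theorem}

\subsection{Two lemmas}

The first lemma is the principle of nonstationary phase, with the Euler field
added to the coordinate fields.

\begin{lemma}\label{lem:phase}
Let $b\in C_c^\infty(\R^k_z\times\R^l_\theta)$ and
$E=\theta\cdot\nabla_\theta$. Let $\Pi$ be real and smooth near $\supp b$, with
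$E\Pi=\Pi$. Suppose that on $\supp b$ one has
$|\partial^\alpha E^jb|\leq C_{\alpha,j}$ for all $\alpha$ and $j$, and
$|\partial^\alpha\Pi|\leq C_\alpha$ for $|\alpha|\geq2$. Then, for each integer
$M\geq0$,
\[
\Big|\int e^{i\Pi}b\Big|\leq C\int_{\supp b}(1+|\Pi|+|\nabla\Pi|)^{-M},
\]
where $C$ depends only on $k$, $l$, $M$ and finitely many of the constants
above.
\end{lemma}

\begin{proof}
Let $V$ range over $E$ and the coordinate fields, all of which have constant
divergence. Put
\[
m^2=1+\sum_V(V\Pi)^2=1+\Pi^2+|\nabla\Pi|^2,\qquad
\mathcal D=m^{-2}\Big(1-i\sum_V(V\Pi)V\Big),
\]
so that $\mathcal De^{i\Pi}=e^{i\Pi}$. Let $\mathcal B$ be the algebra
generated by $1$, $1/m$ and all $\partial^\alpha\Pi/m$, $|\alpha|\geq0$. Its
elements are bounded on $\supp b$. By homogeneity, $E\partial^\alpha\Pi$ is a
constant multiple of $\partial^\alpha\Pi$. Hence $Vm/m\in\mathcal B$, and so
$V\mathcal B\subseteq\mathcal B$. By induction, $m^M(\mathcal D^t)^Mb$ is a
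combination of the functions $\partial^\alpha E^jb$ with coefficients in
$\mathcal B$. Now use $\int e^{i\Pi}b=\int e^{i\Pi}(\mathcal D^t)^Mb$.
\end{proof}

The second lemma says that an almost critical point of $\phi$ is close to a
critical point.

\begin{lemma}\label{lem:geometry}
Up to an operator with kernel in $\Sw(\R^{2n})$, $T$ is a finite sum of
operators with kernel \eqref{eq:osc}. For each of them there are a homogeneous
canonical transformation $\chi$ and a $c_0>0$ such that
$G=\{(\hchi(v),v):v\in\dom\hchi\}$ is a bi-Lipschitz graph, and the following
hold uniformly for $(z,w,\theta)\in\supp a$.
\begin{enumerate}
\item[(a)] $|\phi_z|\eqsim|\phi_w|\eqsim|\theta|$, and
$|\partial_{z,w}^\alpha\partial_\theta^\beta\phi|
\lesssim\lb\theta\rb^{1-|\beta|}$ for $|\alpha|+|\beta|\geq2$.
\item[(b)] The distance from $(z,w)$ to the projection of $G$ to $\R^{2n}$ is
$\lesssim1+|\phi_\theta|$.
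\item[(c)] Suppose that $\theta\neq0$ and that $y,\eta_0\in\Rn$ satisfy
\[
\delta:=|w-y|+|\phi_\theta|+|\phi_w+\eta_0|/|\theta|\leq c_0 .
\]
Then $(x_0,\xi_0)=\chi(y,\eta_0)$ is defined and, for a $\theta_0$ that depends
only on $(y,\eta_0)$,
\begin{gather*}
|z-x_0|\lesssim\delta,\qquad
|\theta-\theta_0|+|\phi_z-\xi_0|\lesssim|\theta|\delta,\\
\phi=\xi_0\cdot(z-x_0)-\eta_0\cdot(w-y)+O(|\theta|\delta^2).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H(z,w,\theta)=(w,-\phi_w,\phi_\theta)$ turns dilations of $\theta$
into dilations of its middle component. We first obtain (a), (b), the
bi-Lipschitz property and the invertibility of $H$, for each class in turn.

\emph{Class (1).} No decomposition is needed. For fixed $\theta\neq0$, the map
$z\mapsto\Phi_\theta(z,\theta)$ is a bijection of its domain onto $\Rn$,
because $\chi$ is well defined on all of $T^*\Rn\setminus0$. Hadamard's theorem
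\cite[Section 6.2]{KP} says that a smooth $g:\Rn\to\Rn$ with $(Dg)^{-1}$
bounded is a diffeomorphism onto $\Rn$. Applied to the inverse of this
bijection, it shows that $\Phi(z,\theta)$ is defined for all $z$. Thus
$H=(w,\theta,\Phi_\theta-w)$ is a diffeomorphism onto
$\Rn\times(\Rn\setminus0)\times\Rn$. Where $|\theta|\eqsim1$, the three maps
$H$, $(\Phi_\theta,\theta)$ and $(z,\Phi_z)$ have bounded differentials with
determinant $\pm\det\Phi_{z\theta}$, and so bounded inverse differentials. Also
$|\Phi_z|=|\Phi_{z\theta}\theta|\eqsim|\theta|$. Hence $\hchi$ is bi-Lipschitz,
by Section~\ref{sec:metric}. Part (a) follows from homogeneity and the last
condition on class (1). For (b), use the point $(z,\Phi_\theta)$.

\emph{Class (2).} Multiply the kernel by a cutoff equal to $1$ on its support.
This leaves finitely many terms, each compactly supported in $(z,w)$. On
$C_\phi$ one has $\phi_z\neq0$ and $\phi_w\neq0$. Moreover $DH$ is invertible
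there, since a vector in its kernel is tangent to $C_\phi$, on which
$(w,-\phi_w)$ are local coordinates. So each point of $C_\phi$ has a conic
neighborhood $U$ on which $\phi_z,\phi_w\neq0$ and $H$ is a diffeomorphism, and
such that $C_\phi\cap U$ parametrizes a $\chi$ with $\hchi$ bi-Lipschitz. A
partition of unity splits $a$ into finitely many pieces with cone support in
such a $U$ and $|\theta|\geq1$, a piece with $|\theta|\leq2$, and a piece with
$|\theta|\geq1$ and $|\phi_\theta|\gtrsim1$. The last two give kernels in
$C_c^\infty(\R^{2n})$; for the last, each integration by parts in $\theta$
gains $|\theta|^{-1/2}$. For the other pieces (a) and (b) hold by compactness.

It remains to prove (c). By homogeneity we may take $(z,w,\theta)$ in the cone
support, with $|\theta|=1$. For both classes, $H^{-1}$ is uniformly Lipschitz
on a ball of fixed radius around $H(z,w,\theta)$, and $\phi$ has uniformly
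bounded second derivatives on a ball of fixed radius around $(z,w,\theta)$. So
for small $c_0$ the point $(x_0,y,\theta_0):=H^{-1}(y,\eta_0,0)$ exists and is
within $O(\delta)$ of $(z,w,\theta)$. At this point
$\nabla\phi=(\xi_0,-\eta_0,0)$ with $(x_0,\xi_0)=\chi(y,\eta_0)$, and
$\phi=\theta_0\cdot\phi_\theta=0$. Taylor's formula gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

We may assume that $\sigma,\tau\leq e$, since otherwise $K=0$. A kernel in
$\Sw(\R^{2n})$ gives $|K|\lesssim([P][Q])^{-M}$ for every $M$, as in
Section~\ref{sec:packets}. This implies \eqref{eq:OS} with $G$ a single point,
for then $\Delta\lesssim([P][Q])^2$.

Now consider one of the operators in Lemma~\ref{lem:geometry}. We may assume
that $a$ has compact support in $(z,w)$. Indeed, expanding cutoffs in $z$ and
$w$ preserve \eqref{eq:symbol} uniformly, and the matrix entries converge.
Decompose $a=\sum_{j\geq0}a_j$ dyadically, with $\lb\theta\rb\eqsim2^j$ on
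$\supp a_j$. Then $K=(2\pi)^{-2n}\sum_jK_j$, where
\begin{gather*}
K_j=\int e^{i\Pi}\,\psi_{\w,\sigma}(\zeta)\,a_j(z,w,\theta)\,
\psi_{\nu,\tau}(\eta)\ud z\ud w\ud\zeta\ud\theta\ud\eta,\\
\Pi=(x-z)\cdot\zeta+\phi(z,w,\theta)+(w-y)\cdot\eta .
\end{gather*}
The phase $\Pi$ is homogeneous of degree one in $(\zeta,\theta,\eta)$.

Let $\Lambda\geq1$ be the largest and $\lambda\geq1/e$ the smallest of
$\sigma^{-1}$, $2^j$ and $\tau^{-1}$. We apply Lemma~\ref{lem:phase} in the
variables $\Lambda^{1/2}(z,w)$ and $\lambda^{-1/2}(\zeta,\theta,\eta)$, a
change which does not affect the Euler field. By \eqref{eq:packet} and
\eqref{eq:symbol}, the amplitude divided by
\[
A_j=(\sigma\tau)^{-(n-1)/4}\,2^{j(n-N)/2}
\]
satisfies the hypothesis uniformly. So does $\Pi$, by (a), because for
$|\alpha|+|\beta|\geq2$
\[
2^{j(1-|\beta|)}\leq2^{j(|\alpha|-|\beta|)/2}
\leq\Lambda^{|\alpha|/2}\lambda^{-|\beta|/2}.
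\]
Therefore $|K_j|\lesssim A_j\int_{\Omega_j}m^{-M}$ for every $M$, where
$\Omega_j$ is the support of the amplitude and
\[
m=1+|\Pi|+\Lambda^{-1/2}\big(|\phi_z-\zeta|+|\phi_w+\eta|\big)
+\lambda^{1/2}\big(|x-z|+|w-y|+|\phi_\theta|\big).
\]
Thus \eqref{eq:OS} follows once we show that, for some $M$,
\begin{equation}\label{eq:goal}
\Delta(P,Q)\lesssim m^2\ \text{ on }\Omega_j,\qquad
\sum_jA_j\int_{\Omega_j}m^{-M}\lesssim(\sigma\tau)^{-n/2}.
\end{equation}
We split $\Omega_j$ into two parts, using a small constant $c>0$.

\subsubsection*{The part where $m\geq c\Lambda^{1/2}$}

Here powers of $\Lambda$ are harmless. By (b),
\[
d_G(u,v)\lesssim1+|x-z|+|w-y|+|\phi_\theta|\lesssim m,
\]
so $\Delta\lesssim\Lambda+\Lambda^{1/2}m\lesssim m^2$. Moreover
$A_j\lesssim\Lambda^n$, the frequency variables range over a set of measure
$\lesssim\Lambda^{2n+N}$, and $\int m^{-2n-1}\ud z\ud w\lesssim1$. For large
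$M$ this part therefore contributes $O(\Lambda^{-1})=O(2^{-j})$ to the $j$-th
term in \eqref{eq:goal}, which suffices.

\subsubsection*{The part where $\veps:=m\Lambda^{-1/2}<c$}

Here $|\phi_z-\zeta|+|\phi_w+\eta|\leq c\Lambda$, so (a) gives
$\Lambda\lesssim\lambda+c\Lambda$. Also $\Lambda\geq c^{-2}$. For small $c$ it
follows, with constants independent of $c$, that
\[
\lambda\eqsim|\zeta|\eqsim|\theta|\eqsim|\eta|\eqsim\Lambda .
\]
In particular $\sigma\eqsim\tau\eqsim2^{-j}$, and only boundedly many $j$
occur. Put $\eta_0=|\eta|\nu$. By \eqref{eq:packet},
$|\eta-\eta_0|\lesssim\Lambda^{1/2}\leq\Lambda\veps$. Hence (c) applies with
$\delta\lesssim\veps$, and gives
\begin{equation}\label{eq:close}
|x-z|+|w-y|+|x-x_0|\lesssim\veps,\qquad
|\zeta-\xi_0|+|\theta-\theta_0|\lesssim\Lambda\veps,
\end{equation}
where $(x_0,\hat\xi_0)=\hchi(v)$. Thus $|\xi_0|\eqsim\Lambda$, and
$|\w-\hat\xi_0|\lesssim\veps$ by \eqref{eq:packet}. The expansion of $\phi$ in
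(c) yields
\[
\Pi=\xi_0\cdot(x-x_0)+(x-z)\cdot(\zeta-\xi_0)+(w-y)\cdot(\eta-\eta_0)
+O(\Lambda\veps^2).
\]
The two middle terms are $O(\Lambda\veps^2)$, and
$|\Pi|\leq m^2=\Lambda\veps^2$. So $|\hat\xi_0\cdot(x-x_0)|\lesssim\veps^2$.
Now \eqref{eq:metric} shows that $d(u,\hchi(v))\lesssim\veps$, whence
$\Delta\lesssim m$.

Finally, fix $\eta$, and with it $\xi_0$ and $\theta_0$. Then \eqref{eq:close}
gives
\[
m\gtrsim1+\Lambda^{1/2}\big(|x-z|+|w-y|\big)
+\Lambda^{-1/2}\big(|\zeta-\xi_0|+|\theta-\theta_0|\big).
\]
So for large $M$ the integral of $m^{-M}$ in $(z,w,\zeta,\theta)$ over this
part is $\lesssim\Lambda^{(N-n)/2}$. Since $\eta$ ranges over a set of measure
$\lesssim\Lambda^{(n+1)/2}$, the contribution to \eqref{eq:goal} is at most a
multiple of
\[
A_j\Lambda^{(N-n)/2}\Lambda^{(n+1)/2}\eqsim\Lambda^n
\eqsim(\sigma\tau)^{-n/2}.
\]
This proves \eqref{eq:goal}, and with it the theorem.\qed

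\section{Invariance of the Hardy spaces}\label{sec:Hardy}

In this section we combine the previous two. It only remains to check that $T$
acts on distributions through its matrix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:kernel} we may assume that $K(P,Q)=\lb Te_Q,e_P\rb$
satisfies \eqref{eq:OS}. Let $T^*:\Sw\to\Sw'$ be the adjoint of $T$. For
$g\in\Sw$, \eqref{eq:repro} gives
\[
WT^*g(Q)=\overline{\lb Te_Q,g\rb}=\int\overline{K(P,Q)}\,Wg(P)\ud P.
\]
Fixing $(u',v')\in G$ in \eqref{eq:coarse}, we see that
$[Q]\lesssim[P]\Delta(P,Q)$ for $\sigma,\tau\leq e$. Hence $WT^*g$ is rapidly
decreasing, and $T^*$ maps $\Sw$ continuously into itself. So $T$ has its usual
extension to $\Sw'$, given by $\lb Tf,g\rb=\lb f,T^*g\rb$. By \eqref{eq:repro}
again,
\[
WTf(P)=\lb f,T^*e_P\rb=\int K(P,Q)\,Wf(Q)\ud Q\qquad(f\in\Sw').
\]
Proposition~\ref{prop:tent} now yields $\|WTf\|_{T^p}\lesssim\|Wf\|_{T^p}$.
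\end{proof}

\begin{remark}
For class (1), the proof bounds the norm of $T$ in terms of $n$, $p$, the wave
packets, and finitely many of the constants in \eqref{eq:symbol} and
Definition~\ref{def:FIO}. The estimate is therefore uniform over families with
uniform data.
\end{remark}

\section{Sobolev embeddings}\label{sec:Sobolev}

In this section we compare $\Hp$ with the classical scale. Let $\HT^p$ be
$L^p(\Rn)$ for $1<p<\infty$, the local Hardy space for $p=1$, and $\bmo(\Rn)$
for $p=\infty$. Put $\HT^{s,p}=\lb D\rb^{-s}\HT^p$ and
$s(p)=\frac{n-1}2|\frac1p-\frac12|$.

We use the following standard facts \cite{Goldberg,FJ}. The $\HT^{s,p}$ form a
complex interpolation scale, and $\HT^{s,p}$ pairs boundedly with
$\HT^{-s,p'}$. The $\HT^1$ norm is equivalent to
$\sum_{k=0}^n\|r_k(D)f\|_1$, where $r_0=1$ and the other $r_k$, the symbols of
the local Riesz transforms, are smooth and of order zero. The $\bmo$ norm is
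controlled by the mean oscillations of $f$ on balls of radius at most $4$ and
the means of $|f|$ on balls of radius $4$.

\begin{theorem}\label{thm:Sobolev}
For $1\leq p\leq\infty$ there are continuous inclusions
\[
\HT^{s(p),p}\subseteq\Hp\subseteq\HT^{-s(p),p}.
\]
\end{theorem}

\begin{proof}
Rapidly decreasing functions lie in every tent space, so
$\lb W^*F,g\rb=\int F\,\overline{Wg}$ defines $W^*:T^p\to\Sw'$. It suffices to
prove that
\begin{equation}\label{eq:Wstar}
W^*:T^p\to\HT^{-s(p),p}\qquad(1\leq p\leq\infty).
\end{equation}
Indeed, the second inclusion then follows from $f=W^*Wf$. The first follows
from \eqref{eq:dual}, since $\int Wf\,\overline F=\lb f,W^*F\rb$ for
$F\in L_c^\infty$. For $p=2$, \eqref{eq:Wstar} is Plancherel's theorem, so by
interpolation only $p=1$ and $p=\infty$ remain.

Let $q(\zeta)$ be a standard symbol of order $-\frac{n-1}4$, and let
$k_{\w,\sigma}$ be the inverse Fourier transform of $q\psi_{\w,\sigma}$. In the
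coordinates $\zeta=\sigma^{-1}\zeta_1\w+\sigma^{-1/2}\zeta'$, $\zeta'\perp\w$,
the functions $q\psi_{\w,\sigma}$ form a bounded set in $C_c^\infty$. For small
$\sigma$ this follows from \eqref{eq:packet}, as $\zeta_1\eqsim1$ and
$\zeta_1\partial_{\zeta_1}=\zeta\cdot\nabla_\zeta-\zeta'\cdot\nabla_{\zeta'}$;
otherwise it is clear. With $\rho_\w(z)=|z|^2+|\w\cdot z|$, we deduce that
\begin{equation}\label{eq:k}
\int\big(1+\sigma^{-1}\rho_\w(z)\big)
\big(|k_{\w,\sigma}(z)|+\sigma|\nabla k_{\w,\sigma}(z)|\big)\ud z\lesssim1.
\end{equation}
Plancherel's theorem and \eqref{eq:metric} give, respectively,
\begin{gather}
\|\ind_{\{\sigma\leq t^2\}}Wq(D)\|_{L^2\to L^2}^2\lesssim\min(1,t)^{n-1},
\label{eq:L2}\\
\rho_\nu(z-y)\lesssim\rho_\w(z-x)+d((x,\w),(y,\nu))^2.\label{eq:rho}
\end{gather}
Below, $C$ is a large constant.

\emph{The case $p=1$.} Let $\|g\|_\infty\leq1$ and $B=B_t(y,\nu)$. Write
$g=g_1+g_2$, where $g_1$ is the restriction of $g$ to
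$\{z:\rho_\nu(z-y)\leq Ct^2\}$. This set has measure
$\lesssim\min(t^{n+1},t^n)$, so $\int_{\widehat B}|Wq(D)g_1|^2\lesssim|B|$ by
\eqref{eq:L2}. By \eqref{eq:rho} and \eqref{eq:k},
$|Wq(D)g_2|\lesssim\sigma/t^2$ on $\widehat B$. Hence $Wq(D)$ maps $L^\infty$
to $T^\infty$. By duality, $\|\bar q(D)W^*F\|_1\lesssim\|F\|_{T^1}$ for
$F\in L_c^\infty$. Now take $\bar q=r_k\lb\zeta\rb^{-(n-1)/4}$ and use density.

\emph{The case $p=\infty$.} Let $\|F\|_{T^\infty}\lesssim1$ and
$q=\lb\zeta\rb^{-(n-1)/4}$. The kernel $\lb e_Q,e_P\rb$ of $WW^*$ satisfies
off-singularity bounds, by Theorem~\ref{thm:kernel} for the identity. Replacing
$F$ by $WW^*F$ does not change $W^*F$, so by Proposition~\ref{prop:tent} and
Remark~\ref{rem:sup} we may also assume that $|F|\lesssim1$.

Let $D_0\subseteq\Rn$ be the ball with center $x_0$ and radius $t^2\leq4$.
Write $F=F_1+F_2+F_3$, where $F_1$ is the restriction of $F$ to
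$\{\tau>t^2\}$ and $F_2$ is its restriction to
$\{\tau\leq t^2,\ \rho_\nu(y-x_0)\leq Ct^2\}$. Put
\[
f_i(x)=q(D)W^*F_i(x)=\int k_{\nu,\tau}(x-y)F_i(Q)\ud Q .
\]
By \eqref{eq:k}, $|\nabla f_1|\lesssim t^{-2}$, and $f_1=0$ if $t^2=4$. By
\eqref{eq:rho} and \eqref{eq:k}, on $D_0$ one has
$|f_3|\lesssim\int_0^{t^2}\frac\tau{t^2}\frac{\mathrm d\tau}\tau=1$. Finally,
$F_2$ is supported in $O(t^{1-n})$ boxes over balls of radius $\eqsim t$
centered on $\{x_0\}\times S^{n-1}$. So $\|F_2\|_2^2\lesssim t^{n+1}$, and the
adjoint of \eqref{eq:L2} gives $\|f_2\|_2^2\lesssim t^{2n}\eqsim|D_0|$.
Together these bounds show that $\|q(D)W^*F\|_{\bmo}\lesssim1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amenta} A.~Amenta, \emph{Tent spaces over metric measure spaces under
doubling and related assumptions}, Oper. Theory Adv. Appl. \textbf{240} (2014),
1--29.

\bibitem{AF} K.~Asada and D.~Fujiwara, \emph{On some oscillatory integral
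transformations in $L^2(\Rn)$}, Japan. J. Math. \textbf{4} (1978), 299--361.

\bibitem{CD} E.~Cand\`es and L.~Demanet, \emph{The curvelet representation of
wave propagators is optimally sparse}, Comm. Pure Appl. Math. \textbf{58}
(2005), 1472--1528.

\bibitem{CMS} R.~Coifman, Y.~Meyer and E.~M.~Stein, \emph{Some new function
spaces and their applications to harmonic analysis}, J. Funct. Anal.
\textbf{62} (1985), 304--335.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Time-frequency
analysis of Fourier integral operators}, Commun. Pure Appl. Anal. \textbf{9}
(2010), 1--21.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990),
34--170.

\bibitem{GT} D.-A.~Geba and D.~Tataru, \emph{A phase space transform adapted to
the wave equation}, Comm. Partial Differential Equations \textbf{32} (2007),
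1065--1101.

\bibitem{Goldberg} D.~Goldberg, \emph{A local version of real Hardy spaces},
Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{HPR} A.~Hassell, P.~Portal and J.~Rozendaal, \emph{Off-singularity
bounds and Hardy spaces for Fourier integral operators}, Trans. Amer. Math.
Soc. \textbf{373} (2020), 5773--5832; arXiv:1811.11376.

\bibitem{Hor} L.~H\"ormander, \emph{Fourier integral operators. I}, Acta Math.
\textbf{127} (1971), 79--183.

\bibitem{KP} S.~Krantz and H.~Parks, \emph{The implicit function theorem},
Birkh\"auser, 2013.

\bibitem{LRS} N.~Liu, J.~Rozendaal and L.~Song, \emph{The Hardy spaces $\Hp$
for Fourier integral operators for $p<1$}, arXiv:2508.13243.

\bibitem{LRSY} N.~Liu, J.~Rozendaal, L.~Song and L.~Yan, \emph{Local smoothing
and Hardy spaces for Fourier integral operators on manifolds},
arXiv:2211.10521.

\bibitem{Mont} R.~Montgomery, \emph{A tour of subriemannian geometries, their
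geodesics and applications}, Amer. Math. Soc., 2002.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and metrics
defined by vector fields. I}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{Portal} P.~Portal, \emph{Using wave packet decompositions to construct
function spaces: a user guide}, arXiv:2602.03952.

\bibitem{SSS} A.~Seeger, C.~D.~Sogge and E.~M.~Stein, \emph{Regularity
properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991),
231--251.

\bibitem{Smith} H.~Smith, \emph{A Hardy space for Fourier integral operators},
J. Geom. Anal. \textbf{8} (1998), 629--653.

\end{thebibliography}

\end{document}
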